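\documentclass[10pt, a4paper, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\newcommand{\Bb}{\overline{B}}
\newcommand{\one}{\bm{1}}

\begin{document}

\title[Solid angle and Ehrhart coefficients by wall crossing]{The codimension two solid angle and Ehrhart coefficients by wall crossing}
\author{Claude}
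\date{Autonomous unpublished manuscript}

\begin{abstract}
Machado and Robins found a local formula for the codimension two quasi-coefficient of the solid angle sum of a rational polytope, valid for all positive real dilations. We give a short elementary proof. When the polytope is translated, the difference between its number of integer points and an explicit three-term expression has mean zero, is piecewise constant, and has only small jumps. Hence it is small. An average over short translations then gives the solid angle formula, and a one-sided limit gives the companion formula for the Ehrhart quasi-polynomial.
\end{abstract}

\keywords{Lattice points, solid angle, Ehrhart quasi-polynomial, Dedekind--Rademacher sum, wall crossing}
\subjclass[2020]{Primary: 52C07; Secondary: 52B20, 11F20}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $P \subset \R^d$ be a full-dimensional \textbf{rational polytope}, and let $m$ be a positive integer for which $mP$ has integer vertices. There are two classical ways of measuring a dilate $tP$ with integer points. One may count them, or one may weight each point $x$ by its \textbf{solid angle}
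\[
\omega_{tP}(x) := \lim_{\epsilon \to 0^+} \frac{\vol(B(x,\epsilon) \cap tP)}{\vol(B(x,\epsilon))},
\]
where $B(x,\epsilon)$ is the Euclidean ball. The resulting \textbf{Ehrhart function} and \textbf{solid angle sum} have expansions
\begin{equation}\label{eq:quasi}
L_P(t) := |tP \cap \Z^d| = \sum_{i=0}^d e_i(t)t^i, \qquad
A_P(t) := \sum_{x \in \Z^d} \omega_{tP}(x) = \sum_{i=0}^d a_i(t)t^i,
\end{equation}
whose \textbf{quasi-coefficients} $e_i$ and $a_i$ have period $m$. This is due to Ehrhart~\cite{ehrhart} and Macdonald~\cite{macdonald} for integer $t$, and it remains true for all real $t>0$ (see~\cite{linke,dlr,caochen}). We need~\eqref{eq:quasi} only to define the quasi-coefficients, and its standard proof is recalled in Appendix~\ref{ap:quasi}.

A \textbf{local formula} writes a quasi-coefficient as a weighted sum of volumes of faces, each weight depending only on the shape and position of $P$ near the face. For Ehrhart coefficients such formulas go back to McMullen~\cite{mcmullen}. In codimension two they involve Dedekind sums, as in the work of Pommersheim~\cite{pommersheim} on tetrahedra and of Beck and Robins~\cite{beckrobins} and Le and Robins~\cite{lerobins} on polygons. Machado and Robins~\cite{mr} obtained local formulas for $a_{d-2}(t)$ and $e_{d-2}(t)$ for every $P$ and every real $t>0$. The purpose of this paper is to prove their formulas more simply.

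The proof in~\cite{mr} starts from the expansion of Diaz, Le, and Robins~\cite{dlr}, which rests on Poisson summation and an iterated Stokes formula, and then evaluates the limits of Gaussian-damped lattice sums. A second route, described in the appendix of~\cite{mr}, starts from the local Euler--Maclaurin formula of Berline and Vergne~\cite{bv07} and passes through the Ehrhart functions of the faces and reciprocity. Asymptotic forms of that formula were given by Tate~\cite{tate} and, for real $t$, by Berline and Vergne~\cite{bv15}. The latter uses partitions of unity, unimodular subdivisions, and the meromorphic generating functions of cones. The proof below needs none of these tools.

We instead let the polytope move, and study $|(tP+y) \cap \Z^d|$ as a function of~$y$. Its mean is the volume. It changes only when the hyperplane of a facet passes through integer points, and it then jumps by the number of integer points of that facet. These properties determine the function, and it is easy to check that the proposed formula shares them, up to an error of the same kind for the facets.

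This point of view has precedents. The identity for the mean is classical. Translated counts were considered by McMullen~\cite{mcmullen} and by de Vries and Yoshinaga~\cite{dvy}, and Higashitani, Murai, and Yoshinaga~\cite{hmy} showed that they are constant on the cells of a toric arrangement. Boysal and Vergne~\cite{boysal} gave wall crossing formulas for multiple Bernoulli series. Closest to our approach is the work of Freyer and Hofst\"atter~\cite{fh} on translates of lattice polytopes, which describes the codimension one coefficient through its jumps, these being volumes of facets. We claim no novelty for the use of jumps or for the codimension one case. Our contribution is the verification in codimension two (Lemma~\ref{lem:main}) and the resulting proof of the formulas of~\cite{mr}.

\medskip
Section~\ref{sec:main} states the formulas, and Section~\ref{sec:pre} collects a few elementary facts. Section~\ref{sec:translates} contains the wall crossing argument. The solid angle formula is deduced in Section~\ref{sec:solid} and the Ehrhart formula in Section~\ref{sec:ehrhart}. Section~\ref{sec:example} has an example and two remarks.

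\section{Main results}\label{sec:main}

We use the notation of~\cite{mr}, where all four statements of this section first appeared.

\subsection{The local parameters and the Bernoulli functions}

For a face $F$, let $\aff(F)$ be its affine hull and $\lin(F)$ the parallel linear space. The \textbf{relative volume} $\vol^*(F)$ is normalized so that $\Z^d \cap \lin(F)$ has covolume one. In particular a point has relative volume one. From now on $F$ denotes a facet, $v_F$ its primitive integer outer normal, and $G$ a face of codimension two.

Each $G$ is the intersection of exactly two facets $F_1$ and $F_2$. Let $\omega_P(G)$ be the solid angle of $P$ at a relative interior point of $G$, and put
\[
c_G := -\frac{\ip{v_{F_1}}{v_{F_2}}}{\|v_{F_1}\|\,\|v_{F_2}\|}, \qquad \Lambda_G := \Z^d \cap \lin(G)^\perp .
\]
Let $\Lambda_G^*$ be the dual lattice of $\Lambda_G$ in the plane $\lin(G)^\perp$. For $i=1,2$, let $v_{F_i,G}$ be the primitive vector of $\Lambda_G^*$ that is parallel to $F_i$ and points out of $F_i$ across $G$. The \textbf{type} of $G$ is the pair of coprime integers $0 \le h < k$ such that
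\begin{equation}\label{eq:type}
v_{F_1,G} \quad\text{and}\quad (v_{F_2,G} - h\,v_{F_1,G})/k \quad\text{form a basis of } \Lambda_G^*.
\end{equation}
The orthogonal projection of $G$ onto $\lin(G)^\perp$ is a point, which we write as
\[
\bar{x}_G = x_1 v_{F_1,G} + x_2 v_{F_2,G}.
\]

With $\{x\}$ the fractional part of $x$, the \textbf{periodized Bernoulli functions} are
\[
\Bb_1^+(x) := \{x\} - \tfrac12, \qquad
\Bb_1(x) := \Bb_1^+(x) + \tfrac12 \one_\Z(x), \qquad
\Bb_2(x) := \{x\}^2 - \{x\} + \tfrac16 .
\]
All three have mean zero over a period. The function $\Bb_1$ is odd and drops by $1$ across each integer, $\Bb_1^+$ is its limit from the right, and $\Bb_2$ is continuous. Away from the integers, $\Bb_1' = 1$ and $\Bb_2' = 2\Bb_1$. The \textbf{Dedekind--Rademacher sum}~\cite{rademacher} is
\[
s(h,k;x,y) := \sum_{r \bmod k} \Bb_1\Big(h\frac{r+y}{k} + x\Big)\, \Bb_1\Big(\frac{r+y}{k}\Big),
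\]
and $s(h,k) := s(h,k;0,0)$ is the Dedekind sum.

\subsection{Statements}

In the sums below, $G$ runs over the codimension two faces of~$P$, and $F_1,F_2,h,k,x_1,x_2$ depend on $G$.

\begin{theorem}\label{thm:a}
For every full-dimensional rational polytope $P \subset \R^d$, $d \ge 2$, and every real $t>0$,
\begin{multline*}
a_{d-2}(t) = \sum_{G} \vol^*(G) \bigg[ \frac{c_G}{2k} \bigg( \frac{\|v_{F_2}\|}{\|v_{F_1}\|} \Bb_2\big(\ip{v_{F_1}}{\bar{x}_G}t\big) + \frac{\|v_{F_1}\|}{\|v_{F_2}\|} \Bb_2\big(\ip{v_{F_2}}{\bar{x}_G}t\big) \bigg) \\
+ \Big(\omega_P(G) - \frac14\Big) \one_{\Lambda_G^*}(t\bar{x}_G) - s\big(h,k;(x_1+hx_2)t, -kx_2t\big) \bigg].
\end{multline*}
\end{theorem}

\begin{corollary}\label{cor:a}
If moreover $P$ has integer vertices and $t$ is an integer, then
\[
a_{d-2}(t) = \sum_G \vol^*(G) \bigg[ \frac{c_G}{12k} \bigg( \frac{\|v_{F_2}\|}{\|v_{F_1}\|} + \frac{\|v_{F_1}\|}{\|v_{F_2}\|} \bigg) + \omega_P(G) - \frac14 - s(h,k) \bigg].
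\]
\end{corollary}

For the Ehrhart function, let $h^{-1}$ be any integer with $hh^{-1} \equiv 1 \pmod k$.

\begin{theorem}\label{thm:e}
Under the hypotheses of Theorem~\ref{thm:a},
\begin{multline*}
e_{d-2}(t) = \sum_{G} \vol^*(G) \bigg[ \frac{c_G}{2k} \bigg( \frac{\|v_{F_2}\|}{\|v_{F_1}\|} \Bb_2\big(\ip{v_{F_1}}{\bar{x}_G}t\big) + \frac{\|v_{F_1}\|}{\|v_{F_2}\|} \Bb_2\big(\ip{v_{F_2}}{\bar{x}_G}t\big) \bigg) \\
- s\big(h,k;(x_1+hx_2)t, -kx_2t\big) - \frac12 \one_\Z(kx_1t)\, \Bb_1\big((h^{-1}x_1+x_2)t\big) \\
- \frac12 \one_\Z(kx_2t)\, \Bb_1^+\big((x_1+hx_2)t\big) \bigg].
\end{multline*}
\end{theorem}

\begin{corollary}\label{cor:e}
If moreover $P$ has integer vertices and $t$ is an integer, then
\[
e_{d-2}(t) = \sum_G \vol^*(G) \bigg[ \frac{c_G}{12k} \bigg( \frac{\|v_{F_2}\|}{\|v_{F_1}\|} + \frac{\|v_{F_1}\|}{\|v_{F_2}\|} \bigg) + \frac14 - s(h,k) \bigg].
\]
\end{corollary}

\section{Preliminaries}\label{sec:pre}

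\subsection{Lattices}

For $G = F_1 \cap F_2$, define
\[
\pi_G(x) := \big(\ip{v_{F_1}}{x}, \ip{v_{F_2}}{x}\big), \qquad \Gamma_G := \pi_G(\Z^d) \subseteq \Z^2 .
\]
The map $\pi_G$ has kernel $\lin(G)$ and sends $\lin(G)^\perp$ bijectively onto $\R^2$.

\begin{lemma}\label{lem:lattice}
We have $\pi_G(v_{F_1,G}) = (0,k)$, $\pi_G(v_{F_2,G}) = (k,0)$, and
\[
\Gamma_G = \pi_G(\Lambda_G^*) = \Z(0,k) + \Z(1,-h).
\]
\end{lemma}

\begin{proof}
The orthogonal projection of $\Z^d$ onto $\lin(G)^\perp$ is a lattice, since $\pi_G$ identifies it with $\Gamma_G$. A vector of $\lin(G)^\perp$ pairs integrally with this lattice exactly when it pairs integrally with $\Z^d$, that is, when it lies in $\Lambda_G$. So the projection is $\Lambda_G^*$, and $\Gamma_G = \pi_G(\Lambda_G^*)$.

Since the normals are primitive, each coordinate maps $\Gamma_G$ onto $\Z$. Hence $\Gamma_G$ meets each axis in $\ell\Z$, where $\ell := [\Z^2 : \Gamma_G]$. Thus $\pi_G(v_{F_1,G}) = (0,\ell)$ and $\pi_G(v_{F_2,G}) = (\ell,0)$, and the basis~\eqref{eq:type} goes to $(0,\ell)$ and $(\ell/k, -h\ell/k)$. The first coordinates must generate $\Z$, so $\ell = k$.
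\end{proof}

For each facet $F$ we fix a basis of $\Z^d \cap \lin(F)$. The resulting \textbf{lattice coordinates} identify $\lin(F)$ with $\R^{d-1}$ and preserve relative volumes. Lemma~\ref{lem:lattice} has two consequences.
\begin{itemize}
\item[(L1)] The group $\Gamma_G/k\Z^2$ consists of the classes of $(r,-hr)$, $r \bmod k$. On it, each coordinate takes every residue modulo $k$ exactly once.
\item[(L2)] If $G = F \cap F'$, the form $\ip{v_{F'}}{\cdot}/k$ maps $\Z^d \cap \lin(F)$ onto $\Z$. In lattice coordinates on $F$, it is therefore the primitive outer normal of the facet $G$ of $F$.
\end{itemize}

\subsection{Two classical identities}

The first is \textbf{Minkowski's relation}
\begin{equation}\label{eq:mink}
\sum_F \vol^*(F)\, v_F = 0 .
\end{equation}
Indeed, a basis of $\Z^d \cap \lin(F)$ is completed to a basis of $\Z^d$ by an integer vector $w$ with $\ip{v_F}{w} = 1$, and $w$ has distance $1/\|v_F\|$ from $\lin(F)$. So the Euclidean volume of $F$ is $\vol^*(F)\|v_F\|$, and~\eqref{eq:mink} is the divergence theorem for constant vector fields. Applying~\eqref{eq:mink} to a facet $F$ in lattice coordinates and using (L2), we get
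\begin{equation}\label{eq:mink2}
\sum_{G = F \cap F'} \vol^*(G)\, \frac{\ip{v_{F'}}{z}}{k} = 0 \qquad \text{for all } z \in \lin(F),
\end{equation}
where $G$ runs over the facets of $F$.

The second is \textbf{Hermite's identity}
\begin{equation}\label{eq:hermite}
\sum_{r \bmod k} \Bb_1\Big(\frac{x-r}{k}\Big) = \Bb_1(x) \qquad (x \notin \Z).
\end{equation}
Both sides have period $1$, and for $0<x<1$ the left side is $\sum_{r=0}^{k-1} \big(\frac{x+r}{k} - \frac12\big) = x - \frac12$.

\section{Integer points in generic translates}\label{sec:translates}

Let $Q = tP+y$, with $t>0$ and $y \in \R^d$. In this section $F$ and $G$ are faces of $Q$. They have the same data $v_F$, $k$, $\pi_G$, $\Gamma_G$ as the corresponding faces of $P$. The \textbf{level} $b_F$ is the value of $\ip{v_F}{\cdot}$ on $F$. We call $Q$ \textbf{generic} if no level is an integer. We compare $N(Q) := |Q \cap \Z^d|$ with the sum of
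\[
C_0(Q) := \vol(Q), \qquad C_1(Q) := -\sum_F \vol^*(F)\, \Bb_1(b_F),
\]
\[
C_2(Q) := \sum_G \vol^*(G)\,(D_G + M_G),
\]
where
\begin{align*}
D_G &:= \sum_{(p,q) \in \Gamma_G/k\Z^2} \Bb_1\Big(\frac{b_{F_1}-p}{k}\Big)\, \Bb_1\Big(\frac{b_{F_2}-q}{k}\Big), \\
M_G &:= -\frac{\ip{v_{F_1}}{v_{F_2}}}{2k} \bigg( \frac{\Bb_2(b_{F_1})}{\|v_{F_1}\|^2} + \frac{\Bb_2(b_{F_2})}{\|v_{F_2}\|^2} \bigg).
\end{align*}
Both are symmetric in $F_1$ and $F_2$. The term $D_G$ will supply the correct jumps, and the continuous term $M_G$ will make $C_2$ constant between jumps. We allow any $d \ge 0$ here. Empty sums are zero, so for $d=0$ we have $N = C_0 = 1$ and $C_1 = C_2 = 0$.

\begin{theorem}\label{thm:generic}
If $t \ge 1$ and $Q = tP+y$ is generic, then
\[
N(Q) = C_0(Q) + C_1(Q) + C_2(Q) + O(t^{d-3}),
\]
with an implied constant that depends only on $P$.
\end{theorem}

Fix $t$ and regard all these quantities as functions of $y$. They are $\Z^d$-periodic, since a translation by $u$ adds $\ip{v_F}{u}$ to $b_F$ and $\pi_G(u)$ to $(b_{F_1},b_{F_2})$. The non-generic $y$ form a locally finite union of hyperplanes, the \textbf{walls}. The components of the complement are the \textbf{chambers}.

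Suppose that $y_0$ lies on exactly one wall, and call a facet $F$ of $tP+y_0$ \textbf{active} if $b_F \in \Z$. Active facets are parallel to the wall, so there are at most two and they are disjoint. For an active $F$, choose an integer point $n \in \aff(F)$, and let $\tilde F \subset \R^{d-1}$ be $F-n$ in lattice coordinates. By (L2), the facet of $\tilde F$ that corresponds to $G = F \cap F'$ has level
\begin{equation}\label{eq:level}
\big(b_{F'} - \ip{v_{F'}}{n}\big)/k .
\end{equation}
This is not an integer, because $F'$ is not active. Thus $\tilde F$ is generic.

\begin{lemma}\label{lem:main}
For $d \ge 1$, the following hold.
\begin{itemize}
\item[(a)] The functions $N-C_0$, $C_1$, $C_2$ have mean zero on $[0,1]^d$.
\item[(b)] The functions $N$, $C_0$, $C_1$, $C_2$ are constant on each chamber.
\item[(c)] When $y$ crosses the wall at $y_0$, the functions $N$, $C_0$, $C_1$, $C_2$ jump by
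\[
\sum_F \pm N(\tilde F), \qquad 0, \qquad \sum_F \pm C_0(\tilde F), \qquad \sum_F \pm C_1(\tilde F),
\]
respectively. Here $F$ runs over the active facets, with the upper sign if $b_F$ is increasing and the lower sign otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The mean of $N$ is $\sum_{n \in \Z^d} \int_{[0,1]^d} \one_{tP}(n-y)\,dy = \vol(tP)$. Next, for any vector $w$, a $\Z^d$-periodic function $f$ has the same mean as $y \mapsto \int_0^1 f(y+\lambda w)\,d\lambda$. For $f = \Bb_1(b_F)$ or $\Bb_2(b_F)$, this integral vanishes when $\ip{v_F}{w} = 1$. For $f = D_G$ it vanishes when $\pi_G(w) = (0,k)$, since in each summand the first factor stays constant while the second runs through one period.

(b) A generic $Q$ has no integer points on its boundary, so $N$ is locally constant, and $C_0$ is constant. The gradient of $C_1$ is $-\sum_F \vol^*(F)v_F$, which is zero by~\eqref{eq:mink}. For $C_2$, differentiate in a direction $u$. By (L1) and~\eqref{eq:hermite},
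\[
\partial_u D_G = \frac{\ip{v_{F_2}}{u}}{k}\, \Bb_1(b_{F_1}) + \frac{\ip{v_{F_1}}{u}}{k}\, \Bb_1(b_{F_2}).
\]
Let $\Proj_F u := u - \ip{v_F}{u}v_F/\|v_F\|^2$ be the projection of $u$ onto $\lin(F)$. Adding $\partial_u M_G$ and using $\Bb_2' = 2\Bb_1$, we find
\[
\partial_u (D_G + M_G) = \frac{\ip{v_{F_2}}{\Proj_{F_1}u}}{k}\, \Bb_1(b_{F_1}) + \frac{\ip{v_{F_1}}{\Proj_{F_2}u}}{k}\, \Bb_1(b_{F_2}).
\]
Collecting the terms of each facet and applying~\eqref{eq:mink2} gives
\[
\partial_u C_2 = \sum_F \Bb_1(b_F) \sum_{G = F \cap F'} \vol^*(G)\, \frac{\ip{v_{F'}}{\Proj_F u}}{k} = 0 .
\]

(c) The only integer points that can enter or leave are those on the boundary of $tP+y_0$. Each of them lies on an active facet $F$ and on no other facet, so it enters if $b_F$ increases and leaves if $b_F$ decreases. This gives the jump of $N$. For an active~$F$, the function $\Bb_1(b_F)$ jumps by $\mp 1$, so $F$ contributes $\pm\vol^*(F) = \pm C_0(\tilde F)$ to the jump of $C_1$.

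In $C_2$, each $M_G$ is continuous, and $D_G$ is continuous at $y_0$ unless $G$ lies in an active facet $F$. In that case write $G = F \cap F'$, and by symmetry take $F_1 = F$. Since $F'$ is not active, the only discontinuous summand of $D_G$ is the one with $p \equiv b_F \pmod k$. By (L1), this is the summand with $(p,q) = \pi_G(n)$. Hence $D_G$ jumps by
\[
\mp\, \Bb_1\Big( \frac{b_{F'} - \ip{v_{F'}}{n}}{k} \Big).
\]
By~\eqref{eq:level}, multiplying by $\vol^*(G)$ and summing over the facets $G$ of $F$ gives $\pm C_1(\tilde F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
For $0 \le j \le 3$, put $R_j := N - \sum_{i<j} C_i$. We show by induction on $j$ that, for every $d$ and $P$,
\[
R_j(tP+y) = O(t^{d-j}) \qquad \text{uniformly in $t \ge 1$ and generic $y$.}
\]
For $j=0$ this holds because $tP+y$ fits in a cube of side $O(t)$. Let $j \ge 1$. If $d=0$ then $R_j = 0$, so assume $d \ge 1$.

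By Lemma~\ref{lem:main}, $R_j$ has mean zero, is constant on chambers, and jumps by $\sum_F \pm R_{j-1}(\tilde F)$ across a wall. Each $\tilde F$ is a generic translate of the $t$-th dilate of one of finitely many rational polytopes in $\R^{d-1}$, namely the facets of $P$. By induction every jump is $O(t^{(d-1)-(j-1)}) = O(t^{d-j})$.

Any two chambers that meet the unit cube are joined by a segment in the cube which crosses the walls one at a time. At most $\sum_F (\|v_F\|_1 + 1)$ walls meet the cube, and this bound does not depend on $t$. By periodicity, any two generic values of $R_j$ therefore differ by $O(t^{d-j})$. Since the mean is zero, each value is $O(t^{d-j})$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:a} and Corollary~\ref{cor:a}}\label{sec:solid}

Now $F$ and $G$ again denote faces of $P$. We write $b_F(t)$, $D_G(t)$, $M_G(t)$ for the quantities of Section~\ref{sec:translates} attached to $Q = tP$. Lemma~\ref{lem:lattice} gives
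\[
\big(b_{F_1}(t), b_{F_2}(t)\big) = \pi_G(t\bar{x}_G) = (kx_2t,\, kx_1t).
\]
By the definition of $c_G$, the term $M_G(t)$ is the $\Bb_2$ term of Theorems~\ref{thm:a} and~\ref{thm:e}. By (L1) and the oddness of $\Bb_1$,
\begin{equation}\label{eq:D}
D_G(t) = \sum_{r \bmod k} \Bb_1\Big(x_2t - \frac{r}{k}\Big)\, \Bb_1\Big(x_1t + \frac{hr}{k}\Big) = -s\big(h,k;(x_1+hx_2)t, -kx_2t\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:a}]
Let $\av f$ be the limit, as $\epsilon \to 0^+$, of the mean of $f(y)$ over the ball $B(0,\epsilon)$. Since $x \in tP+y$ means $x-y \in tP$, the definition of the solid angle says that
\[
A_P(t) = \av N(tP+y).
\]
Almost every $y$ is generic, so we may apply $\av$ to Theorem~\ref{thm:generic}. For real $z$ and small $\delta \ne 0$,
\[
\Bb_1(z+\delta) = \Bb_1(z) - \tfrac12 \one_\Z(z) \sgn(\delta) + \delta .
\]
Put $\sigma_F := \sgn\ip{v_F}{y}$, so that $\av \sigma_F = 0$. The signs $\sigma_{F_1}$ and $\sigma_{F_2}$ agree on two opposite wedges, each of which fills the fraction $\omega_P(G)$ of the ball. Hence
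\[
\av(\sigma_{F_1}\sigma_{F_2}) = 2\omega_P(G) - \big(1 - 2\omega_P(G)\big) = 4\omega_P(G) - 1 .
\]
It follows that $\av$ returns the value at $y=0$ for $\Bb_1(b_F)$, for $M_G$, and for every summand of $D_G$, with one exception: a summand whose two arguments are both integers at $y=0$ gains $\omega_P(G) - \frac14$. There is one such summand if $\pi_G(t\bar{x}_G) \in \Gamma_G$, that is, if $t\bar{x}_G \in \Lambda_G^*$, and there is none otherwise. Thus, for $t \ge 1$,
\begin{multline}\label{eq:A}
A_P(t) = \vol(P)t^d - t^{d-1} \sum_F \vol^*(F)\, \Bb_1\big(b_F(t)\big) \\
+ t^{d-2} \sum_G \vol^*(G) \Big[ M_G(t) + D_G(t) + \Big(\omega_P(G) - \frac14\Big) \one_{\Lambda_G^*}(t\bar{x}_G) \Big] + O(t^{d-3}).
\end{multline}

Both sums have period $m$, because $mP$ has integer vertices, so that $b_F(m) \in \Z$ and $\pi_G(m\bar{x}_G) \in \Gamma_G$. Now fix any $t>0$. On the progression $t, t+m, t+2m, \dots$, the expansion~\eqref{eq:quasi} and the main term of~\eqref{eq:A} are polynomials with constant coefficients. By~\eqref{eq:A}, their coefficients agree in degrees $d$, $d-1$, and $d-2$. In view of~\eqref{eq:D}, the equality in degree $d-2$ is Theorem~\ref{thm:a}.
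\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:a}]
Here $tG$ contains an integer point, so $\pi_G(t\bar{x}_G) \in \Gamma_G$ and $t\bar{x}_G \in \Lambda_G^*$. Both values of $\Bb_2$ are $1/6$, and shifting the summation index gives $D_G(t) = D_G(0) = -s(h,k)$.
\end{proof}

\section{The Ehrhart quasi-coefficients}\label{sec:ehrhart}

We use the perturbation of~\cite[Section 6]{mr}, which is adapted there from Barvinok~\cite{barvinok}. Since Theorem~\ref{thm:generic} is uniform in $y$, no interchange of limits is needed.

\begin{proof}[Proof of Theorem~\ref{thm:e}]
Fix $t \ge 1$ and an interior point $a$ of $P$, and let $Q_\tau := (t+\tau)P - \tau a$. Every level of $Q_\tau$ is strictly increasing in $\tau$. For small $\tau>0$, the polytope $Q_\tau$ is therefore generic and has the same integer points as $tP$. Letting $\tau \to 0^+$ in Theorem~\ref{thm:generic} gives
\begin{multline*}
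L_P(t) = \vol(P)t^d - t^{d-1} \sum_F \vol^*(F)\, \Bb_1^+\big(b_F(t)\big) \\
+ t^{d-2} \sum_G \vol^*(G) \big[ M_G(t) + D_G^+(t) \big] + O(t^{d-3}),
\end{multline*}
where $D_G^+(t)$ is the sum in~\eqref{eq:D} with $\Bb_1^+$ in place of $\Bb_1$. As before, periodicity identifies the two sums, with their signs, as $e_{d-1}(t)$ and $e_{d-2}(t)$ for all $t>0$.

It remains to expand $D_G^+(t)$. With $\alpha := x_2t - r/k$ and $\beta := x_1t + hr/k$,
\[
\Bb_1^+(\alpha)\Bb_1^+(\beta) = \Bb_1(\alpha)\Bb_1(\beta) - \tfrac12 \one_\Z(\beta)\Bb_1(\alpha) - \tfrac12 \one_\Z(\alpha)\Bb_1^+(\beta).
\]
The number $\beta$ is an integer exactly when $kx_1t \in \Z$ and $r \equiv -h^{-1}kx_1t \pmod k$, and then $\alpha \equiv (h^{-1}x_1 + x_2)t \pmod 1$. The number $\alpha$ is an integer exactly when $kx_2t \in \Z$ and $r \equiv kx_2t \pmod k$, and then $\beta \equiv (x_1+hx_2)t \pmod 1$. Summing over $r$ and using~\eqref{eq:D} gives the last three terms of Theorem~\ref{thm:e}.
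\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:e}]
As in the proof of Corollary~\ref{cor:a}, both values of $\Bb_2$ are $1/6$ and $D_G^+(t) = D_G^+(0)$. This sum differs from $D_G(0) = -s(h,k)$ only in the term $r=0$, which contributes $1/4$.
\end{proof}

\section{An example and further remarks}\label{sec:example}

\begin{example}
Let $Q = \{z \in \R^3 : -z_i \le b_i \ (i=1,2,3),\ z_1+z_2+z_3 \le b_4\}$ be a generic translate of the standard simplex dilated by $t = b_1 + \dots + b_4$. Put $\beta_i := \Bb_1(b_i)$ and $S := \beta_1 + \dots + \beta_4$. Every edge has $k=1$, and $\Bb_2(b_i) = \beta_i^2 - \frac1{12}$. Hence $C_0 = t^3/6$, $C_1 = -St^2/2$, and
\[
C_2 = t\bigg( \sum_{i<j} \beta_i\beta_j + \frac12 \sum_i \Bb_2(b_i) \bigg) = t\Big( \frac{S^2}{2} - \frac16 \Big).
\]
On the other hand $\sum_i \lfloor b_i \rfloor = t-S-2$, so a direct count gives
\[
N(Q) = \binom{t-S+1}{3} = C_0 + C_1 + C_2 + \frac{S-S^3}{6}.
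\]
The error is bounded, in agreement with Theorem~\ref{thm:generic}, and it does not tend to zero.
\end{example}

\begin{remark}
Since $R_1 = 0$ for a point, the induction gives $R_2 = 0$ for a segment and $R_3 = 0$ for a polygon. So for $d=2$ the formula of Theorem~\ref{thm:generic} is exact.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:generic} uses the rationality of the facet normals, but not that of the vertices. The expansion~\eqref{eq:A} therefore holds for every full-dimensional polytope with rational facet normals, although its coefficients need not be periodic.
\end{remark}

\appendix
\section{Existence of the quasi-polynomials}\label{ap:quasi}

For completeness we recall Ehrhart's argument for~\eqref{eq:quasi}, in a form that allows real~$t$. Triangulate $P$ without new vertices. This partitions $P$ into relatively open simplices $\Delta$, on each of which $\omega_P$ is constant. It suffices to show that $|t\Delta \cap \Z^d|$ is a polynomial in $t>0$, of degree at most $d$, on each residue class modulo $m$.

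Let $p_0, \dots, p_e$ be the vertices of $\Delta$, and put $w_i := (mp_i, m) \in \Z^{d+1}$. The points $n \in t\Delta \cap \Z^d$ correspond to the unique decompositions $(n,t) = z + \sum_i n_iw_i$, where the $n_i$ are nonnegative integers and $z$ lies in the finite set
\[
Z := \Big\{ \sum_i \lambda_iw_i : 0 < \lambda_i \le 1 \Big\} \cap \big( \Z^d \times (t+m\Z) \big).
\]
This set depends only on $t$ modulo $m$. For $z \in Z$, the only constraint on the $n_i$ is $\sum_i n_i = q$, where $q := (t - z_{d+1})/m$ is an integer. We have $q \ge -e$, because $t>0$ and $z_{d+1} \le (e+1)m$. In this range the number of solutions is the polynomial $(q+1)\cdots(q+e)/e!$. Summing over $z \in Z$ finishes the proof.

\end{document}
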